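# Bounded optimality gaps and the price of nonpreemption in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of a multiclass queue with $n$ servers and discounted linear holding costs in the Halfin–Whitt regime. Ata and Gurvich bounded the optimality gap of a nonpreemptive tracking policy by a power of $\log n$. We show that a tracking policy built from the limiting diffusion control problem has a gap that is bounded in $n$. Unless all classes are identical, no nonpreemptive policy has a vanishing gap. We identify the limit of the smallest gap among work-conserving nonpreemptive policies and construct policies that approach it.

*Keywords.* Multiclass queues, many servers, Halfin–Whitt regime, optimality gaps, nonpreemptive scheduling, local time.

## 1. Introduction

Large call centers are often modeled as multiclass queues with $n$ servers. The scheduling problem for such a queue is usually studied in the Halfin–Whitt regime [8], where $n\to\infty$ and the traffic intensity is approximately $1-\beta/\sqrt n$. Queues and holding costs are then of order $\sqrt n$. A diffusion control problem suggests a policy, which is judged by its optimality gap: the amount by which its cost exceeds the optimal cost.

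Harrison and Zeevi [9] analyzed the diffusion control problem for linear costs. Atar, Mandelbaum and Reiman [3] constructed policies with gap $o(\sqrt n)$. The closest work to ours is that of Ata and Gurvich [2]. They use a different Brownian problem for each $n$, with a variance that depends on the state and the control. Their Theorem 2.1 bounds the gap between a nonpreemptive tracking policy and the preemptive optimum by $C\log^k n$. To our knowledge this is the best previous bound for the model. The underlying comparison of generators was developed further for single-server queues [10] and for general controlled chains [4]. Correction terms for diffusion limits of pure-jump control problems appear in [1].

This paper determines both the order of the gap and its limit. We first remove the logarithm, using only the single limiting diffusion problem. We then show that the difference between the optimal work-conserving nonpreemptive cost and the optimal preemptive cost converges to a positive constant. This constant has three parts:

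1. the cost of draining an initial queue that is held in the wrong classes;
2. the cost of the short queues that high-priority classes have under nonpreemption;
3. the cost of moving the queue between classes when the lowest priority changes.

Moving the queue takes time of order $n^{-1/2}$, during which the numbers of jobs fluctuate by order $n^{1/4}$. The third part therefore comes from a thin layer around the switching surfaces of the diffusion problem. It is a local time multiplied by the value of an auxiliary control problem. The increment bound in the Appendix of [2] is logarithmic on this time scale and misses these fluctuations. We use no estimate from that paper.

We borrow the generator comparison from [2]. Our decomposition of the cost over sets of classes follows the conservation-law approach to priority queues [6]. The reduction of a tracking problem to local Brownian problems was used by Cai, Rosenbaum and Tankov [5] in a different setting. Our way of counting visits to the layer is modeled on Lévy's downcrossing theorem.

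**Organization of the paper.** Section 2 gives the model and the results. Section 3 studies the diffusion control problem, and Section 4 compares it with the queue. Section 5 analyzes nonpreemptive policies. The main results are proved in Section 6, and Section 7 lists what remains open. Three proofs are deferred to the Appendix.

## 2. Problem formulation

**Heavy-traffic scaling.** The classes are $\mathcal I=\{1,\dots,I\}$, with $I\ge2$. Fix $\beta\in\mathbb R$ and positive numbers $\lambda_i,\mu_i,c_i,\gamma$, where the ratios $\nu_i=\lambda_i/\mu_i$ sum to one. The $n$th system has $n$ servers. Class $i$ has exponential service times with rate $\mu_i$ and Poisson arrivals with rate $\lambda_i^n=\lambda_iR^n$, where $n=R^n+\beta\sqrt{R^n}$. This is the model of [2]. Put
$$h=n^{-1/2},\qquad \beta_n=h(n-R^n)=\beta-\tfrac12\beta^2h+O(h^2).$$

The letter $S$ denotes a nonempty proper subset of $\mathcal I$, and a set used as a subscript denotes a sum over that set. We write $e=(1,\dots,1)$, $e_i$ for the unit vectors, $s(x)=(e\cdot x)^+$ and
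$$\langle f\rangle=\mathbb E\int_0^\infty e^{-\gamma t}f(t)\,dt .$$
Constants $C$ do not depend on $n$ or on the control. The letter $P$ stands for a function $C(1+|x|)^k$. Both may change from line to line.

### 2.1. System dynamics

Let $X_i$, $Q_i$ and $Z_i=X_i-Q_i$ count the class-$i$ jobs in the system, in queue and in service. A control $U$ chooses $Q$ subject to $0\le Q\le X$. It is admissible if, in some filtration to which $(X,Q)$ is adapted, arrivals and completions have intensities $\lambda_i^n$ and $\mu_iZ_i$ and no common jumps. Randomization is thus allowed.

As in [2], controls are work conserving unless we say otherwise, so that $e\cdot Q=(e\cdot X-n)^+$. A control is *nonpreemptive* if $Z_i$ decreases only through class-$i$ completions.

The scaled state is $x=h(X-\nu n)$, $q=hQ$, and it satisfies $e\cdot q=s(x)$. Its initial value is $(x^n,q^n)$. The cost of a control is $C^n(U)=\langle c\cdot Q\rangle$. Let $V^n$ be its infimum over all controls, and $V^n_{\rm np}$ its infimum over nonpreemptive controls.

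### 2.2. Two Brownian control problems

In the *diffusion control problem* one chooses $q\ge0$ with $e\cdot q=s(\hat X)$ to minimize $\langle c\cdot q\rangle$, where
$$d\hat X_i=b_i(\hat X,q)\,dt+\sqrt{2\lambda_i}\,dB_i,\qquad b_i(x,q)=-\beta\lambda_i-\mu_i(x_i-q_i).$$
Let $A=\sum_i\lambda_i\partial_i^2$ and $\mathcal L^q=A+b(x,q)\cdot D$. By [3, Theorems 1 and 3], the value function $\phi$ is the unique $C^2$ solution of polynomial growth of
$$\gamma\phi=\mathcal L^0\phi+sM_*,\qquad M_i=c_i+\mu_i\phi_i,\qquad M_*=\min_iM_i. \tag{2.1}$$
Subscripts on $\phi$ denote derivatives. We call $M_i$ the *index* of class $i$.

Let $i^*(x)$ be the first class of minimal index, and set $q^*=s\,e_{i^*}$ and $\mathcal L=\mathcal L^{q^*}$. From now on $\hat X$ is the diffusion controlled by $q^*$. Define
$$g_i=M_i-M_*,\qquad w_{ij}=M_i-M_j,\qquad G_S=\Big(\min_{i\in S}M_i-\max_{j\notin S}M_j\Big)^+ .$$
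Then $g_i=\sum_{S\ni i}G_S$, and hence $Q\cdot g=\sum_SG_SQ_S$.

For $i<j$, the open set on which $i$ and $j$ have the two lowest indices, and the *switching surface* inside it, are
$$\Omega_{ij}=\{s>0,\ \max(M_i,M_j)<M_k\text{ for all }k\ne i,j\},\qquad \Sigma_{ij}=\Omega_{ij}\cap\{w_{ij}=0\}.$$
We will see that $w_{ij}(\hat X)$ is a semimartingale. Let $L^{ij}$ be its local time at zero, normalized by $d|w|=\operatorname{sgn}(w)\,dw+dL$. Define the measure
$$\mathfrak m_{ij}(\cdot)=\mathbb E\int_0^\infty e^{-\gamma t}1\{\hat X(t)\in\cdot\}\,dL^{ij}(t).$$

The *switching problem* for the pair $i<j$ is driven by a standard Brownian motion $Y$ with $Y_0=0$, in an arbitrary filtration. A control is an adapted Lipschitz process $z$ with values in $[0,1]$, any initial value, and $-\lambda_j\le\dot z\le\lambda_i$. Set
$$J^{ij}_T=\inf_z\mathbb E\left[\int_0^T\big(z_uY_u^++(1-z_u)Y_u^-\big)du+\frac{z_T^2Y_T^+}{2\lambda_j}+\frac{(1-z_T)^2Y_T^-}{2\lambda_i}\right]. \tag{2.2}$$
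Here $z$ represents the fraction of the queue held in class $i$, and $Y$ represents $w_{ij}$.

**Lemma 2.1.** *The limit $\kappa_{ij}=\lim_{T\to\infty}J_T^{ij}/\mathbb E|Y_T|$ exists, and*
$$\frac1{4(\lambda_i+\lambda_j)}\le\kappa_{ij}\le\frac1{4\min(\lambda_i,\lambda_j)}.$$

The proof is in the Appendix.

### 2.3. Main results

We use three policies. The first two are nonpreemptive and evaluate the indices just before each completion.

- Under the *tracking policy*, a freed server picks a nonempty queue other than $i^*$, with probabilities proportional to the $\lambda_i$. It serves $i^*$ only if there is no such queue. This is the policy of [2, Definition 2.1] with tracking function $y\mapsto e_{i^*(hy)}$.
- Under the *index policy*, a freed server picks a nonempty queue of largest index.
- The *preemptive index policy* sets $q=q^*(x)$ whenever this is feasible, and is arbitrary otherwise.

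**Theorem 2.1.** *There are $C$ and $k$, depending only on the model parameters, with the following property. For all $n$ and all initial states, the tracking policy and the index policy satisfy*
$$C^n(U)\le V^n+C(1+|x^n|)^k .$$

The initial states considered in [2] have $|x^n|$ bounded, so the gap $C\log^kn$ becomes a constant.

For the next results we assume

**(D)** the pairs $(c_i,\mu_i)$ are distinct.

Merging classes with equal pairs changes neither $V^n$ nor $V^n_{\rm np}$. Thus (D) excludes only the case of identical classes, where all controls have the same cost.

**Theorem 2.2.** *Assume (D). Let $(x^n,q^n)\to(x^0,q^0)$, and start $\hat X$ at $x^0$.*

*(a) The gap of the preemptive index policy tends to zero, and $V^n-\sqrt n\,\phi(x^n)\to\langle r(\hat X)\rangle$, where*
$$r=\tfrac12\sum_i\Big[\beta^2\lambda_i\phi_i+\big(\mu_i(x_i-q_i^*)-\beta\lambda_i\big)\phi_{ii}\Big].$$

*(b) $V^n_{\rm np}-V^n\to\Pi\in(0,\infty)$, where*
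$$\Pi=\sum_S\frac{G_S(x^0)\,(q^0_S)^2}{2\lambda_{S^c}}+\sum_S\frac{\lambda_S}{\lambda_{S^c}}\big\langle (G_S1_{\{s>0\}})(\hat X)\big\rangle+\sum_{i<j}\kappa_{ij}\int_{\Sigma_{ij}}s^2\,d\mathfrak m_{ij}. \tag{2.3}$$

*(c) For each $\epsilon>0$, the layer policy of Definition 5.1, with suitable parameters independent of $n$, satisfies $\limsup_n\,(C^n(U)-V^n_{\rm np})\le\epsilon$.*

Letting $\epsilon$ decrease slowly with $n$ gives policies within $o(1)$ of $V^n_{\rm np}$. Deliberate idling can help a nonpreemptive policy [3, Section 1.3], but it cannot improve the order of the gap.

**Theorem 2.3.** *In the setting of Theorem 2.2, every sequence of nonpreemptive controls $U^n$, work conserving or not, satisfies $\liminf_n\,(C^n(U^n)-V^n)>0$.*

## 3. Solution to the diffusion control problem

We start with a moment bound of the kind used in [3].

**Lemma 3.1.** *For $k\ge2$ and any control, $\mathbb E\sup_{u\le t}|x(u)|^k\le C(1+|x^n|)^k(1+t)^{2k}$. In particular, $\langle P(x)\rangle\le P(x^n)$. The same bounds hold for the controlled diffusion.*

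*Proof.* We have $dx_i=(-\beta_n\lambda_i-\mu_ix_i+\mu_iq_i)\,dt+dm_i$. The martingale $m$ has jumps of size $h$ at total rate at most $Cn$. Hence $m^*(t)=\sup_{u\le t}|m(u)|$ has $L^k$ norm at most $C(1+t)^{1/2}$.

Since $q_i\ge0$, variation of constants gives $x_i^-(t)\le C(1+|x^n|+m^*(t))$. The drift of $\sum_ix_i/\mu_i$ is $-\beta_n+(e\cdot x)^-$, so this sum is at most $C(1+t)(1+|x^n|+m^*(t))$. The two estimates together bound $|x|$. The proof for the diffusion is identical. ∎

**Proposition 3.1.** *The function $\phi$ belongs to $W^{3,p}_{\rm loc}$ for all $p<\infty$. The quantities $|D\phi|$, $|D^2\phi|$ and, almost everywhere, $|DA\phi|$ are bounded by $P$. Moreover,*
$$(\gamma+\mu_k-\mathcal L)\phi_k=1_{\{s>0\}}M_*\quad\text{a.e.}, \tag{3.1}$$
*and $0<\phi_k\le C$ for every $k$.*

*Proof.* Write (2.1) as $\mathcal L\phi-\gamma\phi=-c\cdot q^*$. Rescale the ball of radius $(1+|x|)^{-1}$ about $x$ to unit size, so that the coefficients are bounded uniformly in $x$. The interior $W^{2,p}$ estimate [7, Theorem 9.11] then bounds the local $C^{1,\alpha}$ norm of $\phi$ by $P$.

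By (2.1), the local $C^\alpha$ norm of $A\phi$ is bounded by $P$. Schauder estimates give the bound on $D^2\phi$. A second use of (2.1) shows that $A\phi$ is locally Lipschitz with constant $P$. Thus $\phi\in W^{3,p}_{\rm loc}$, and differentiating (2.1) gives (3.1).

Put $\hat\mu=\max_k\mu_k$. From (3.1),
$$(\gamma+\hat\mu-\mathcal L)M_k=(\gamma+\mu_k)c_k+\mu_k1_{\{s>0\}}M_*+(\hat\mu-\mu_k)M_k. \tag{3.2}$$
Itô's formula applies to $W^{2,p}_{\rm loc}$ functions of $\hat X$ [11, Chapter 2]. Hence $u=\max_kM_k^-$ satisfies
$$u(x)\le\frac{\hat\mu}{\gamma+\hat\mu}\,\mathbb E_xu(\hat X(\tau)),$$
where $\tau$ is an independent exponential time with rate $\gamma+\hat\mu$. Iterating and using Lemma 3.1 gives $u=0$. The same iteration applied to $\max_kM_k$ bounds it by $\max_k(\gamma+\mu_k)c_k/\gamma$.

Finally, (3.1) gives
$$\phi_k(x)=\mathbb E_x\int_0^\infty e^{-(\gamma+\mu_k)t}(1_{\{s>0\}}M_*)(\hat X(t))\,dt. \tag{3.3}$$
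So $\phi_k\ge0$, whence $M_*\ge\min_ic_i$. A second use of (3.3) gives $\phi_k>0$. ∎

Let $\mathsf px$ be the vector obtained by summing the coordinates of $x$ over each group of classes with a common service rate. The next result is proved in the Appendix.

**Proposition 3.2.** *The function $\phi$ is convex and depends only on $\mathsf px$. If $\mathsf pv\ne0$, then $v\cdot D^2\phi(x)v>0$ for every $x$.*

Under (D), this describes the ties between indices. If $\mu_i=\mu_j$, then $w_{ij}$ is a nonzero constant. Otherwise $Dw_{ij}=D^2\phi\,(\mu_ie_i-\mu_je_j)$ never vanishes. Hence the closed set
$$\mathcal N=\{e\cdot x=0\}\cup\bigcup_{i<j}\{w_{ij}=0\}$$
has Lebesgue measure zero. Off $\mathcal N$, equation (2.1) is locally linear with smooth coefficients, so $\phi$ is smooth there.

If three indices $M_i,M_j,M_k$ coincide, the three service rates are distinct. By Proposition 3.2, $Dw_{ij}$ and $Dw_{ik}$ are then linearly independent. The set $\mathcal T$ of triple ties thus lies in a finite union of $C^1$ submanifolds of codimension two. Such a set is polar for Brownian motion and, by Girsanov's theorem, for $\hat X$. Therefore
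$$\mathfrak m_{ij}(\mathcal T)=0\quad\text{for all }i<j. \tag{3.4}$$

**Remark 3.1.** Switching surfaces do occur. Let $I=2$, $\mu_1>\mu_2$ and $d=(\gamma+\mu_1)c_1-(\gamma+\mu_2)c_2$. By (3.1),
$$(\gamma+\mu_1-\mathcal L)w_{12}=d-(\mu_1-\mu_2)(M_2-1_{\{s>0\}}M_*).$$
So $w_{12}<0$ everywhere when $d\le0$.

When $d>0$, the function $w_{12}$ is positive somewhere in $\{s>0\}$. Otherwise $(\gamma+\mu_2-\mathcal L)w_{12}=d$ in that half-space. The exit time from it, starting at $Re_1$, tends to infinity with $R$, and this would force $w_{12}(Re_1)\to d/(\gamma+\mu_2)>0$. By convexity, $D\phi$ depends continuously on $c$. Hence both signs occur in $\{s>0\}$ when $d$ is small and positive.

## 4. Comparison with the queueing system

Write $\mathcal DF$ for the drift of a process $F$, that is, the density of its compensator. For functions of the state with polynomial growth, Dynkin's formula reads
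$$\langle(\mathcal D-\gamma)F\rangle=-F(0). \tag{4.1}$$
We often use the product rule $\mathcal D(FF')=F\,\mathcal DF'+F'\,\mathcal DF+\Gamma$. Here $|\Gamma|$ is at most $Cn$ times the product of the largest possible jumps of $F$ and $F'$.

For a function of $x$ alone,
$$\mathcal Df=A_hf-\sum_i\beta_n\lambda_i\frac{f(x+he_i)-f(x)}h-\sum_i\mu_i(x_i-q_i)\frac{f(x)-f(x-he_i)}h, \tag{4.2}$$
where $A_hf=h^{-2}\sum_i\lambda_i[f(x+he_i)+f(x-he_i)-2f(x)]$.

Define the *regret* of a control by $\mathcal R^n=\langle Q\cdot g(x)\rangle\ge0$.

**Lemma 4.1.** *The jumps of $M_k(x)$ are at most $hP$, and $|\mathcal DM_k|\le P$. For every control,*
$$C^n(U)=\sqrt n\,\phi(x^n)+\mathcal R^n+\langle r^n(x,q)\rangle,\qquad |r^n|\le P. \tag{4.3}$$
*Under (D), $r^n(y^n,p^n)\to r(y)$ whenever $(y^n,p^n)\to(y,q^*(y))$ with $y\notin\mathcal N$.*

*Proof.* We first show that $A_h$ is an average of $A$. Let $\Phi$ be the fundamental solution of $A$, and put $K=A_1\Phi$. This kernel is locally integrable. Since $A\Phi=0$ away from the origin, Taylor's formula gives $K(y)=O(|y|^{-I-2})$ at infinity. Thus $\int(1+|y|)|K(y)|\,dy<\infty$.

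A compactly supported $f\in W^{2,p}$ with $Af$ bounded satisfies $f=\Phi*Af$. By scaling,
$$A_hf(x)=\int K(y)\,Af(x+hy)\,dy .$$
Letting $h\to0$ for smooth $f$ shows that $\int K=1$.

Apply this formula to $M_k$ and to $\phi$, each multiplied by a fixed smooth cutoff that equals one on the ball of radius two about $x$. Proposition 3.1 yields
$$|A_hM_k|\le P,\qquad |A_h\phi-A\phi|\le hP .$$
With (4.2), this proves the claims about $M_k$. It also shows that $r^n:=h^{-1}(\mathcal D\phi-\mathcal L^q\phi)$ is bounded by $P$.

By (2.1), $c\cdot q+\mathcal L^q\phi-\gamma\phi=q\cdot g$. Applying (4.1) to $\phi$ now gives (4.3). Off $\mathcal N$ the function $\phi$ is smooth, so $A_h\phi-A\phi=O(h^2)$ locally. Expanding the other terms of (4.2) to second order gives the limit $r$. ∎

Call a sequence of controls *efficient* if $\mathcal R^n$ is bounded. Whenever this term is used, we also assume (D) and $(x^n,q^n)\to(x^0,q^0)$.

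**Lemma 4.2.** *Consider an efficient sequence. Suppose that $|f^n|\le P$, and that $f^n(y^n,p^n)\to f(y)$ whenever $(y^n,p^n)\to(y,q^*(y))$ with $y\notin\mathcal N$. Then $\langle f^n(x,q)\rangle\to\langle f(\hat X)\rangle$.*

*Proof.* By Lemma 3.1 and the martingale central limit theorem, $(x,\int_0^\cdot q,m)$ is tight with continuous limit points. Each limit point solves the controlled diffusion equation for some adapted control. By Girsanov's theorem, its state process spends no time in $\mathcal N$.

Also $\langle q\cdot g\rangle=h\mathcal R^n\to0$. Off $\mathcal N$ the minimal index is attained by only one class, so $q-q^*(x)\to0$ in measure. The limiting control is therefore $q^*$, and the limit is $\hat X$ by uniqueness in law. Skorokhod representation and Lemma 3.1 complete the proof. ∎

The discrete counterpart of local time has density
$$\ell_{ij}=\mathcal D|w_{ij}|-\operatorname{sgn}(w_{ij})\,\mathcal Dw_{ij}\ge0 .$$
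It vanishes when $|w_{ij}|$ exceeds all possible jumps of $w_{ij}$.

**Lemma 4.3.**

*(a) For any control, $\langle P\ell_{ij}\rangle\le P(x^n)$.*

*(b) For an efficient sequence, $\langle\theta(x)\ell_{ij}\rangle\to\int\theta\,d\mathfrak m_{ij}$ for every continuous $\theta$ of polynomial growth.*

*(c) For an efficient nonpreemptive sequence, $\langle\theta(x)q_k^2\ell_{ij}\rangle\to0$ for every continuous $\theta$ with compact support in $\{g_k>0\}$.*

*Proof.* Write $w=w_{ij}$. For smooth $\theta$ whose derivatives have polynomial growth, the product rule and Lemma 4.1 give
$$(\mathcal D-\gamma)(\theta|w|)=\theta\ell_{ij}+f^n,\qquad |f^n|\le P. \tag{4.4}$$
Taking $\theta=(1+|x|^2)^k$ in (4.1) proves (a).

For (b), let $\theta\in C_c^\infty$. Off $\mathcal N$, the function $f^n$ converges to $f=(\mathcal L-\gamma)(\theta|w|)$ in the sense of Lemma 4.2. Hence
$$\langle\theta\ell_{ij}\rangle\to-\theta(x^0)|w(x^0)|-\langle f(\hat X)\rangle .$$
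By the Itô–Tanaka formula, the right side is $\int\theta\,d\mathfrak m_{ij}$. Part (a) extends the convergence to general $\theta$.

For (c), we may take $\theta$ smooth and nonnegative. For $0<\eta\le1$, let $F=\theta\,\eta(1-e^{-|w|/\eta})$. The function $\eta(1-e^{-|w|/\eta})-|w|$ has a bounded derivative with Lipschitz constant $1/\eta$. Therefore $\mathcal DF=\theta\ell_{ij}+O(1/\eta)$, and $\mathcal DF$ vanishes away from the support of $\theta$.

Nonpreemption gives $|\mathcal Dq_k^2|\le C(Q_k+1)$. Near the support of $\theta$ we have $Q_k\le C\,Q\cdot g$ and $q_k^2\le ChQ_k$. Since $0\le F\le C\eta$, applying (4.1) to $q_k^2F$ gives
$$\langle\theta q_k^2\ell_{ij}\rangle\le C(\eta+h/\eta)(1+\mathcal R^n).$$
Take $\eta=\sqrt h$. ∎

We also need the bound
$$|\mathcal DG_S|+|\mathcal Dg_k|\le P+C\sum_{i<j}\ell_{ij}. \tag{4.5}$$
Both $G_S$ and $g_k$ have the form $f(M)$, where $f$ is continuous and is linear on each cone on which the order of the coordinates is fixed. For large $C$, the two functions $F_\pm(M)=C\sum_{i<j}|M_i-M_j|\pm f(M)$ are convex and Lipschitz. The subgradient inequality and Lemma 4.1 give $\mathcal DF_\pm(M)\ge-P$, which implies (4.5).

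## 5. The performance analysis of nonpreemptive policies

All controls in this section are nonpreemptive. Let $d_i(t)$ be the intensity of admissions to service from queue $i$. When the queue is nonempty,
$$h^2d_{\mathcal I}=h^2\sum_i\mu_iZ_i=\lambda_{\mathcal I}+O(hP).$$
Define
$$\psi_S=\frac{q_S(q_S+h)}{2\lambda_{S^c}},\qquad \Xi_S=G_SQ_S+(\mathcal D-\gamma)(G_S\psi_S),\qquad \pi_S=\frac{h^2d_{S^c}\,Q_SG_S}{\lambda_{S^c}}\ge0 .$$
The term $\pi_S$ is the penalty for serving a class of lower index while a job in $S$ waits. By (4.1),
$$\mathcal R^n=\sum_SG_S(x^n)\psi_S(q^n)+\sum_S\langle\Xi_S\rangle. \tag{5.1}$$

Call $S$ *critical* for $(i,j)$ if $S^c=\{i\}$ or $S^c=\{j\}$. On $\Omega_{ij}$,
$$G_{\mathcal I\setminus\{j\}}=w_{ij}^+,\qquad G_{\mathcal I\setminus\{i\}}=w_{ij}^-,$$
and every other $S$ with $G_S>0$ is disjoint from $\{i,j\}$. Let $N^n_S$ be the set of $x$ such that $G_S$ is positive at $x$ or at one of its neighbors $x\pm he_k$.

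**Lemma 5.1.** *We have*
$$\Big|\Xi_S-\frac{\lambda_S}{\lambda_{S^c}}G_S1_{\{e\cdot x\ge0\}}-\pi_S\Big|\le1_{N_S^n}\Big[P\,(q_S+h)+Cq_S^2\sum_{k<l}\ell_{kl}\Big]. \tag{5.2}$$
*If $S$ is critical for $(i,j)$, and $x$ and its neighbors lie in $\Omega_{ij}$, then the last sum may be replaced by $\ell_{ij}$.*

*Proof.* Arrivals join the queue exactly when $e\cdot x\ge0$. Hence
$$\lambda_{S^c}\,\mathcal D\psi_S=h^2\big[\lambda_S^n(Q_S+1)1_{\{e\cdot x\ge0\}}-d_SQ_S\big]. \tag{5.3}$$
When $Q_S>0$, we have $e\cdot x>0$ and $h^2d_S=\lambda_{\mathcal I}-h^2d_{S^c}+O(hP)$. Therefore
$$G_S(Q_S+\mathcal D\psi_S)=\frac{\lambda_S}{\lambda_{S^c}}G_S1_{\{e\cdot x\ge0\}}+\pi_S+O\big(G_SP\,(q_S+h)\big).$$

The remaining part of $\Xi_S$ is $\psi_S(\mathcal D-\gamma)G_S+\Gamma$, and it vanishes off $N^n_S$. The jumps of $\psi_S$ are at most $Ch(q_S+h)$, so $|\Gamma|\le P\,(q_S+h)$. Also $\psi_S\le Cq_S^2$, because $Q_S$ is an integer. Now apply (4.5). For the last assertion, use $\mathcal Dw_{ij}^\pm=\frac12\ell_{ij}+O(P)$ instead. ∎

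This lemma is enough for Theorem 2.1. To find the exact constant, we treat the visits to the switching surfaces separately. Assume (D) for the rest of the section.

**Episodes.** Fix $T>0$. For each pair $i<j$ with $\mu_i\ne\mu_j$, fix open sets $O_{ij}\Subset O'_{ij}\Subset\Omega_{ij}$. The sets $\Omega_{ij}$ are pairwise disjoint.

If no episode is in progress, an $(i,j)$-*episode* starts at the first time $t_0$ at which $x\in O_{ij}$ and $|w_{ij}(x)|\le h^{3/4}$. Put
$$s_0=s(x(t_0)),\qquad \delta^2=2hs_0\sum_k\lambda_k\big(\partial_kw_{ij}(x(t_0))\big)^2 .$$
By Proposition 3.2, $\delta$ is of exact order $\sqrt h$. The episode ends at time $t_0+hs_0T$, or on exit from $O'_{ij}$ if this is earlier. Call its end $t_1$. During the episode use the variables
$$u=\frac{t-t_0}{hs_0},\qquad Y^n_u=\frac{w_{ij}(x(t))}{\delta},\qquad z^n_k(u)=\frac{q_k(t)}{s_0}.$$
For large $n$, we have $\ell_{ij}=0$ whenever $x\in O_{ij}$ and no episode is in progress.

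A *target* for $(i,j)$ is a nonanticipating map $\zeta$, continuous in the uniform norm, that takes paths on $[0,T]$ to $[0,1]$-valued paths with slopes in $[-\lambda_j,\lambda_i]$.

**Definition 5.1.** The *layer policy* is specified by $T$, the sets $O_{ij}$ and $O'_{ij}$, and one target for each pair. Outside episodes it is the index policy. During an $(i,j)$-episode, a freed server gives priority to the classes other than $i$ and $j$, in order of their indices. If their queues are empty, it serves $i$ when $z_i^n(u)>\zeta[Y^n](u)$ and serves $j$ otherwise. If the chosen queue is empty, it serves the other one.

Write $\Xi^{ij}=\Xi_{\mathcal I\setminus\{i\}}+\Xi_{\mathcal I\setminus\{j\}}$. For an $(i,j)$-episode, define
$$[f]=\frac1{s_0^2\delta}\,\mathbb E\left[\int_{t_0}^{t_1}e^{-\gamma(t-t_0)}f(t)\,dt\ \Big|\ \mathcal F_{t_0}\right].$$

**Lemma 5.2.** *Fix $T$ and the sets $O_{ij},O'_{ij}$. As $n\to\infty$, uniformly over episodes and controls,*
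$$[s^2\ell_{ij}]=\mathbb E|Y_T|+o(1),\qquad [\Xi^{ij}]\ge J_T^{ij}-o(1).$$
*There is a constant $C_0$, depending only on the $\lambda_k$, such that for every $T\ge C_0$ some choice of targets gives, under the layer policy,*
$$[\Xi^{ij}]\le J_T^{ij}+C_0+o(1).$$

The proof is in the Appendix.

## 6. Proof of the main results

### Proof of Theorem 2.1

By (4.3) and Lemma 3.1, $V^n\ge\sqrt n\,\phi(x^n)-P(x^n)$. It therefore suffices to prove $\mathcal R^n\le P(x^n)$ for both policies.

Under the index policy, $G_S>0$ and $Q_S>0$ imply $d_{S^c}=0$. Thus every $\pi_S$ vanishes. The bound follows from (5.1), (5.2) and Lemma 4.3(a).

Under the tracking policy, $g_k>0$ implies $k\ne i^*$. If also $Q_k>0$, then
$$d_k\ge\frac{\lambda_k\,d_{\mathcal I}}{\lambda_{\mathcal I}-\min_i\lambda_i}.$$
Hence $h^2d_k\ge(1+\eta)\lambda_k-hP$ for a fixed $\eta>0$. By (5.3), $g_k\,\mathcal D\psi_{\{k\}}\le P-\eta' g_kQ_k$ for a fixed $\eta'>0$. The product rule and (4.5) give
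$$\eta' g_kQ_k+(\mathcal D-\gamma)(g_k\psi_{\{k\}})\le P\Big(1+\sum_{i<j}\ell_{ij}\Big).$$
Apply (4.1) and Lemma 4.3(a), and sum over $k$. ∎

### Proof of Theorem 2.2

*Part (a).* The allocation $q^*(x)$ is feasible whenever $|x|\le\eta\sqrt n$, for a small fixed $\eta>0$. So the preemptive index policy has
$$\mathcal R^n\le\big\langle\sqrt n\,P\,1\{|x|>\eta\sqrt n\}\big\rangle\le h\langle P\rangle\to0 .$$
Lemmas 4.1 and 4.2 show that every efficient sequence satisfies
$$C^n(U^n)=\sqrt n\,\phi(x^n)+\langle r(\hat X)\rangle+\mathcal R^n+o(1).$$
By (4.3), any sequence of controls within $1/n$ of $V^n$ is efficient. Since $\mathcal R^n\ge0$, part (a) follows. We also obtain, for every efficient sequence,
$$C^n(U^n)-V^n=\mathcal R^n+o(1). \tag{6.1}$$

*Parts (b) and (c).* Denote the three sums in (2.3) by $\Pi_1,\Pi_2,\Pi_3$. They are finite by Lemmas 3.1 and 4.3. Moreover $\Pi_2>0$, since $\hat X$ spends positive expected time in $\{s>0\}\setminus\mathcal N$. The first sum in (5.1) converges to $\Pi_1$.

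Fix $T$ and the sets $O_{ij},O'_{ij}$. Let $E_{ij}(t)$ indicate that an $(i,j)$-episode is in progress. Let $E_S$ be the sum of $E_{ij}$ over the pairs for which $S$ is critical. Then
$$\sum_S\langle\Xi_S\rangle=\sum_{i<j}\langle E_{ij}\Xi^{ij}\rangle+\sum_S\langle(1-E_S)\pi_S\rangle+\sum_S\langle(1-E_S)(\Xi_S-\pi_S)\rangle. \tag{6.2}$$
Put
$$\mathfrak m=\sum_{k<l}\mathfrak m_{kl},\qquad \omega=\sum_{i<j}\int_{\Sigma_{ij}\setminus O_{ij}}s^2\,d\mathfrak m .$$
As the sets $O_{ij}$ increase to $\Omega_{ij}$, the number $\omega$ decreases to zero.

*Step 1: the last sum in (6.2).* We claim that every efficient nonpreemptive sequence satisfies
$$\limsup_n\Big|\sum_S\langle(1-E_S)(\Xi_S-\pi_S)\rangle-\Pi_2\Big|\le C\omega, \tag{6.3}$$
where $C$ depends only on the model parameters.

An episode lasts at most $Ch$. By Lemma 5.2, its conditional expected contribution to the integral of $s^2\ell_{ij}$ is at least of order $\sqrt h$. Lemma 4.3(a) therefore gives $\langle E_{ij}\rangle=O(\sqrt h)$. By Lemma 4.2, the terms $(\lambda_S/\lambda_{S^c})G_S1_{\{e\cdot x\ge0\}}$ in (5.2) contribute $\Pi_2$ in the limit.

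At a point $y\notin\mathcal N$, either $G_S$ vanishes near $y$, or $G_S(y)>0$ and then $q^*_S(y)=0$. Thus $\langle1_{N_S^n}P\,(q_S+h)\rangle\to0$ by Lemma 4.2.

It remains to bound the local-time term in (5.2). Let $B_S$ be the closed set obtained from $\operatorname{supp}G_S\cap\{\min_{k\in S}g_k=0\}$ by removing every $O_{ij}$ for which $S$ is critical. Each point outside $B_S$ has a relatively compact neighborhood of one of three kinds.

- The function $G_S$ vanishes near its closure. Then the term is zero there for large $n$.
- On its closure, $g_k>0$ for all $k\in S$. Then its contribution tends to zero by Lemma 4.3(c).
- It lies in some $O_{ij}$ for which $S$ is critical. Then only $\ell_{ij}$ occurs in (5.2), and $(1-E_S)\ell_{ij}=0$ there for large $n$.

So compact subsets of the complement of $B_S$ contribute nothing in the limit. Since $q_S\le s$, Lemma 4.3(b) bounds the upper limit of the whole term by $C\int_{B_S}s^2\,d\mathfrak m$.

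Let $x\in B_S$ with $s(x)>0$. The set $S$ contains a class of minimal index, and $\min_SM\ge\max_{S^c}M$. Hence every class in $S^c$ also has minimal index. Either $x\in\mathcal T$, or $x\in\Sigma_{ij}\setminus O_{ij}$ for a pair for which $S$ is critical. Now (3.4) gives (6.3).

*Step 2: the lower bound.* Choose nonpreemptive controls within $1/n$ of $V^n_{\rm np}$. They are efficient by Theorem 2.1 and (4.3). Summing Lemma 5.2 over episodes gives
$$\langle E_{ij}\Xi^{ij}\rangle\ge\Big(\frac{J_T^{ij}}{\mathbb E|Y_T|}-o(1)\Big)\langle E_{ij}s^2\ell_{ij}\rangle .$$
For large $n$ we have $E_{ij}\ell_{ij}\ge1_{O_{ij}}(x)\ell_{ij}$. Use Lemma 4.3(b), the inequality $\pi_S\ge0$, and (5.1), (6.1)–(6.3). This yields
$$\liminf_n\,(V^n_{\rm np}-V^n)\ge\Pi_1+\Pi_2+\sum_{i<j}\frac{J_T^{ij}}{\mathbb E|Y_T|}\int_{O_{ij}}s^2\,d\mathfrak m_{ij}-C\omega .$$
The measure $\mathfrak m_{ij}$ is carried by $\{w_{ij}=0\}$. As $T\to\infty$ and $O_{ij}\uparrow\Omega_{ij}$, the right side therefore tends to $\Pi$.

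*Step 3: the upper bound.* Use the layer policy with the targets of Lemma 5.2. Outside episodes, all $\pi_S$ vanish. During an episode, they vanish for all noncritical $S$. Thus the middle sum in (6.2) is zero. Lemma 5.2 gives
$$\langle E_{ij}\Xi^{ij}\rangle\le\Big(\frac{J_T^{ij}+C_0}{\mathbb E|Y_T|}+o(1)\Big)\big\langle1_{O'_{ij}}(x)\,s^2\ell_{ij}\big\rangle .$$
Together with (5.2) and Lemma 4.3(a), this shows that the policy is efficient. Step 1 and Lemma 4.3(b) then give
$$\limsup_n\,(C^n(U)-V^n)\le\Pi_1+\Pi_2+\sum_{i<j}\frac{J_T^{ij}+C_0}{\mathbb E|Y_T|}\int_{\Sigma_{ij}}s^2\,d\mathfrak m_{ij}+C\omega .$$
For large $T$ and large sets $O_{ij}$, the right side is at most $\Pi+\epsilon$. With Step 2, this proves (b) and (c). ∎

### Proof of Theorem 2.3

Consider first the optimal cost $V(X)$ over all preemptive controls, including those that idle. Value iteration shows that $V$ is nondecreasing: given an allocation $Z$ at $X+e_k$, use $Z\wedge X$ at $X$. Hence the numbers
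$$M_i^n(X)=c_i+\mu_i\big(V(X)-V(X-e_i)\big)$$
are positive. (Their value is irrelevant when $X_i=0$.) The Bellman equation minimizes $Q\cdot M^n$ over feasible $Q$. Its minimizers are therefore work conserving, and $V=V^n$. For any control,
$$C^n(U)-V^n=\Big\langle Q\cdot M^n-\min_{Q'}Q'\cdot M^n\Big\rangle .$$

Apply Theorem 2.2(a) to a convergent sequence of states and to its shift by $-he_i$. This shows that $M^n\to M$ locally uniformly in $x$. On compact sets and for large $n$, the nonnegative integrand above equals
$$\big(e\cdot Q-(e\cdot X-n)^+\big)\min_iM^n_i+\sum_kQ_k\big(M_k^n-\min_iM_i^n\big). \tag{6.4}$$

Suppose that the gap tends to zero along a subsequence. By (6.4), the discounted integrals of $e\cdot q-s(x)$ and $q\cdot g$, up to the exit from any ball, tend to zero in mean. The proof of Lemma 4.2 then applies to the stopped processes, and $x$ converges in law to $\hat X$.

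Choose $k$ and a nonzero $\theta\ge0$ in $C_c^\infty(\{s>0,\ g_k>0\})$. Let $W=n-e\cdot Z$ be the number of idle servers. Then (6.4) gives $\langle\theta\,(Q_k+W)\rangle\to0$, whereas $\langle\theta(x)\rangle\to\langle\theta(\hat X)\rangle>0$.

Under nonpreemption, $Q_k-W$ rises at every class-$k$ arrival. It falls only at completions, and then by at most one. Dynkin's formula for $h^2\theta\,1\{Q_k-W\ge1\}$ therefore yields
$$\lambda_k\langle\theta\,1\{Q_k=W\}\rangle\le C\langle\theta\,1\{Q_k-W\ge1\}\rangle+o(1).$$
The left side has a positive limit and the right side tends to zero. This is a contradiction. ∎

## 7. Concluding remarks

For the model of [2], the best gap of a nonpreemptive policy is of order exactly one. Within the work-conserving class considered there, its limit is (2.3). A control-dependent variance is not needed to construct the policies. Its effect appears only in the correction $r$, which is common to all efficient sequences.

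Several questions remain. We have determined the order of the gap, but not its limit, when nonpreemptive policies may idle. We have no closed form for $\kappa_{ij}$ and no rate of convergence in Theorem 2.2. Abandonment, nonlinear costs and several server pools are not treated.

## Appendix

### Proof of Lemma 2.1

Let $L$ be the local time of $Y$ at zero, and put $a(z)=z^2/(4\lambda_j)+(1-z)^2/(4\lambda_i)$. By Tanaka's formula, the expectation in (2.2) equals $\mathbb E\,\mathcal C_T$, where
$$\mathcal C_t=\int_0^ta(z)\,dL+\int_0^t\Big[zY^+\Big(1+\frac{\dot z}{\lambda_j}\Big)+(1-z)Y^-\Big(1-\frac{\dot z}{\lambda_i}\Big)\Big]du .$$
Both integrals are nondecreasing. The second vanishes for the greedy control, which moves at full speed toward $0$ when $Y>0$ and toward $1$ when $Y<0$. Since $\mathbb EL_T=\mathbb E|Y_T|$, the ratio $J_T^{ij}/\mathbb E|Y_T|$ lies between the minimum and maximum of $a$ on $[0,1]$. These are the stated bounds.

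Take any control on $[0,T']$, and extend it greedily to $[0,T'+T]$. The extension costs at most $C\sqrt T$. Let $\sigma_1=0$, and let $\sigma_{k+1}$ be the first zero of $Y$ after $\sigma_k+T$. Let $N$ count the $\sigma_k$ that are at most $T'$.

On each interval $[\sigma_k,\sigma_k+T]$, the conditional expected increment of $\mathcal C$ is at least $J_T^{ij}$, and that of $L$ is $\mathbb E|Y_T|$. The local time is constant between these intervals. Hence
$$J_{T'}^{ij}+C\sqrt T\ge J_T^{ij}\,\mathbb EN\ge J_T^{ij}\,\frac{\mathbb E|Y_{T'}|}{\mathbb E|Y_T|}.$$
Divide by $\mathbb E|Y_{T'}|$ and let $T'\to\infty$. The lower limit of the ratios is at least their supremum, so the limit exists. ∎

### Proof of Proposition 3.2

By (3.3), $\phi_i=\phi_j$ when $\mu_i=\mu_j$. So $\phi$ and $q^*$ depend only on $\mathsf px$.

*Convexity.* The drift of $\hat X$ is measurable with linear growth, and the noise is additive and nondegenerate. The equation therefore has a unique strong solution [12]. Let $\hat X^\pm$ start from $x\pm\epsilon v$, driven by the same Brownian motion. Let $\bar X$ be their average, and let $\bar q$ be the average of their controls.

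Then $\bar X$ has drift $b(\bar X,\bar q)$, with $\bar q\ge0$ and $e\cdot\bar q\ge s(\bar X)$. Since $M>0$, at $\bar X$ we have
$$c\cdot\bar q+\mathcal L^{\bar q}\phi-\gamma\phi=\bar q\cdot M-sM_*\ge0 .$$
Put $\Delta(t)=\phi(\hat X^+(t))+\phi(\hat X^-(t))-2\phi(\bar X(t))$. Itô's formula gives
$$\Delta(0)\ge e^{-\gamma t}\,\mathbb E\Delta(t). \tag{A.1}$$
Letting $t\to\infty$ proves convexity. In particular, $\Delta\ge0$.

*Positivity in the half-space $H=\{e\cdot x<0\}$.* Suppose that $x\in H$ and $v\cdot D^2\phi(x)v=0$. Put $v_k(t)=e^{-\mu_kt}v_k$. On the event that the solution $\hat X$ from $x$ stays in $H$ on $[0,t]$, we have $\hat X^\pm(t)=\hat X(t)\pm\epsilon v(t)$ for small $\epsilon$.

Divide (A.1) by $\epsilon^2$ and apply Fatou's lemma. This gives $D^2\phi(\hat X(t))v(t)=0$ almost surely on that event. The killed diffusion has full support in $H$, so
$$\sum_kv_ke^{-\mu_kt}D\phi_k(y)=0\qquad\text{for all }y\in H,\ t>0 .$$
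Group the terms by service rate. If $\mathsf pv\ne0$, then some $\phi_k$ is constant on $H$. Equation (3.1) forces $\phi_k=0$ there, contrary to Proposition 3.1.

*Positivity everywhere.* Let $\mathsf pv\ne0$. The processes $\xi^\pm=\mathsf p\hat X^\pm$ solve an autonomous equation $d\xi=\tilde b(\xi)\,dt+\sigma\,dB$ with constant nondegenerate noise. Cut off $\tilde b$ outside a large ball. For the resulting solutions we claim that, uniformly in $\epsilon$,
$$\mathbb E\sup_{t\le1}\Big|\log\frac{|\xi^+(t)-\xi^-(t)|}{|\xi^+(0)-\xi^-(0)|}\Big|\le C. \tag{A.2}$$

This is the standard two-point estimate obtained from Zvonkin's transformation [14, 13], and we recall the argument. Let $\tilde{\mathcal L}$ be the generator of $\xi$. For large $p$ and $\alpha$, the solution $F\in W^{2,p}$ of $\alpha F-\tilde{\mathcal L}F=\tilde b$ satisfies $|DF|\le\frac12$. The processes $\chi^\pm=\xi^\pm+F(\xi^\pm)$ have drift $\alpha F(\xi^\pm)$ and diffusion matrix $(\mathrm{Id}+DF(\xi^\pm))\sigma$. Also, $|\chi^+-\chi^-|$ is comparable to $|\xi^+-\xi^-|$.

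The maximal-function inequality gives $|DF(y)-DF(y')|\le|y-y'|(f(y)+f(y'))$ for some $f\in L^p$. Hence the drift and the quadratic variation of $\log|\chi^+-\chi^-|$ have densities bounded by $C(1+f(\xi^+)^2+f(\xi^-)^2)$. Krylov's estimate [11, Chapter 2] bounds the expected integral of this quantity, which proves (A.2).

Fix a closed ball inside $\mathsf pH$. By Girsanov's theorem, there is $p_0>0$ such that, for all small $\epsilon$, with probability at least $p_0$ the process $\xi^+$ stays well inside the cutoff region and lies in that ball at time $1$. By (A.2), with probability at least $p_0/2$ we have in addition
$$\epsilon/C\le|\xi^+-\xi^-|\le C\epsilon\quad\text{on }[0,1].$$
On this event the cutoff has no effect, and positivity in $H$ gives $\Delta(1)\ge\epsilon^2/C$. Now (A.1) yields $v\cdot D^2\phi(x)v=\lim_{\epsilon\to0}\Delta(0)/\epsilon^2>0$. ∎

### Proof of Lemma 5.2

Conditioning on an event in $\mathcal F_{t_0}$ preserves admissibility after $t_0$. To prove uniformity, it therefore suffices to consider an arbitrary sequence of controls and of possibly random starting states of an episode. Write $w=w_{ij}$.

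*Limits.* An episode lasts $O(h)$, so $x$ moves by $O(\sqrt h)$ in $L^2$. The probability of an early exit tends to zero, and $s(x)/s_0\to1$.

We have $Y^n_0\to0$. By Lemma 4.1, the accumulated drift of $Y^n$ is $O(h/\delta)$ and its jumps are $O(h/\delta)$. By the choice of $\delta$, the predictable quadratic variation of its martingale part converges to $u$. Also, $\sup_u|Y^n_u|$ is bounded in $L^2$.

On the scale of $z^n$, class-$k$ arrivals converge to $\lambda_ku$ and total completions converge to $\lambda_{\mathcal I}u$. Thus $(Y^n,z^n)$ is tight. In any limit $(Y,(z_k))$, the process $Y$ is a Brownian motion in the joint filtration. The $z_k$ are Lipschitz and satisfy
$$z_k\ge0,\qquad \sum_kz_k=1,\qquad \dot z_k\le\lambda_k .$$

Apply Dynkin's formula to $s^2|w|$ on $[t_0,t_1]$, using (4.4). The initial value and the term $f^n$ contribute $o(\delta)$. Hence $[s^2\ell_{ij}]\to\mathbb E|Y_T|$.

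Next apply it to $w^+\psi_{\mathcal I\setminus\{j\}}+w^-\psi_{\mathcal I\setminus\{i\}}$, whose initial value is also $o(\delta)$. Along a convergent subsequence, $[\Xi^{ij}]$ tends to
$$\mathbb E\left[\int_0^T\big((1-z_j)Y^++(1-z_i)Y^-\big)du+\frac{(1-z_j(T))^2Y_T^+}{2\lambda_j}+\frac{(1-z_i(T))^2Y_T^-}{2\lambda_i}\right]. \tag{A.3}$$

*Lower bound.* Define
$$z_u=\sup_{v\le u}\big[z_i(v)-\lambda_j(u-v)\big].$$
This process is adapted. Since $\dot z_i\le\lambda_i$, it satisfies $-\lambda_j\le\dot z\le\lambda_i$. Since $\dot z_j\le\lambda_j$ and $z_i+z_j\le1$, it satisfies $z_i\le z\le1-z_j$. So $z$ is a control for (2.2) whose cost is at most (A.3). This proves the lower bound.

*Choice of target.* Take a control for (2.2) with cost at most $J_T^{ij}+\frac12$. Replace it by its conditional expectation given $Y$. The result is adapted to the filtration of $Y$ and obeys the same constraints. By Jensen's inequality, its cost is no larger.

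Approximate its derivative in $L^2(du\times d\mathbb P)$ by a step process with values in $[-\lambda_j,\lambda_i]$. Each step can be taken to be a continuous function of finitely many earlier values of $Y$. Integrate from the same deterministic initial value, and truncate the result to $[0,1]$. This gives a target $\zeta$ whose cost in (2.2) is at most $J_T^{ij}+1$.

*Upper bound.* Consider a limit under the layer policy. While the classes other than $i$ and $j$ have positive total queue, that total decreases at rate $\lambda_i+\lambda_j$. Hence $z_i+z_j=1$ from time $1/(\lambda_i+\lambda_j)$ onward.

After that time, on an interval where $z_i>\zeta[Y]$, class $j$ is not served, so $\dot z_i=-\lambda_j$. On an interval where $z_i<\zeta[Y]$, class $i$ is not served, so $\dot z_i=\lambda_i$. By the slope bounds on the target, $|z_i-\zeta[Y]|$ is nonincreasing. It reaches zero within a further time $1/\min(\lambda_i,\lambda_j)$, because $z_i$ stays in $[0,1]$.

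Thus $z_i=1-z_j=\zeta[Y]$ for all $u\ge u_0:=2/\min_k\lambda_k$, whatever the initial queue. If $T\ge u_0$, then (A.3) is at most
$$J_T^{ij}+1+\mathbb E\int_0^{u_0}|Y_u|\,du .$$
The lemma follows with $C_0=1+u_0+u_0^{3/2}$. ∎
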